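\documentclass[a4paper]{amsart}
\usepackage{amsmath, amssymb, amsthm, enumerate, a4wide}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\To}{T^\circ}
\newcommand{\ssm}{\smallsetminus}
\newcommand{\cd}[2]{(#1\,\|\,#2)}
\newcommand{\para}[1]{\medskip\noindent\textbf{#1.}}

\title{Compatibility fans via explicit expansions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
T.~Manneville and V.~Pilaud proved that the compatibility vectors of the tubes of a graph, taken with respect to any maximal tubing, are the rays of a complete simplicial fan realizing the nested complex, and that the same holds for the dual compatibility vectors. Their proof examines the linear dependence attached to each flip. We give a short and self-contained proof which involves no flips. We show directly that every vector is, in exactly one way, a positive combination of the vectors of a tubing. This combination is found by a triangular recursion in the primal case and by a greedy algorithm in the dual case. As a by-product, all these fans are polytopal, as conjectured by the same authors.

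\medskip
\noindent
\textsc{keywords.} Graph associahedra $\cdot$ nested complexes $\cdot$ compatibility fans $\cdot$ cluster expansions.

\medskip
\noindent
\textsc{MSC classes.} 52B11, 52B12, 05E45.
\end{abstract}

\maketitle


\section{Introduction}

\para{Graph associahedra}
A \emph{tube} of a finite graph~$G$ is a non-empty set of vertices that induces a connected subgraph. It is \emph{proper} unless it is a connected component of~$G$. Two tubes are \emph{compatible} if one contains the other or if their union is not a tube. Sets of pairwise compatible proper tubes are called \emph{tubings}, and they form the \emph{nested complex}~$\cN(G)$. M.~Carr and S.~Devadoss~\cite{CD} showed that~$\cN(G)$ is dual to a simple polytope, the \emph{graph associahedron}. Paths, cycles and complete graphs give associahedra, cyclohedra and permutahedra. The normal fan of this polytope is the \emph{nested fan}, whose rays come from the characteristic vectors of the tubes~\cite{Pos, FS, Zel}.

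\para{Cluster fans}
S.~Fomin and A.~Zelevinsky~\cite{FZ} realized each finite type cluster complex by a fan of another kind, in which the coordinates of a ray are its compatibility degrees with a fixed bipartite cluster. The key to their construction is that every lattice vector has a unique \emph{cluster expansion}~\cite[Theorem~3.11]{FZ}. This fan is polytopal~\cite{CFZ}. The construction was extended to acyclic initial clusters by S.~Stella~\cite{Ste}, and to all initial clusters of type~$A$ by F.~Santos~\cite[Section~5]{CSZ}.

\para{Compatibility fans}
T.~Manneville and V.~Pilaud~\cite{MP} found a counterpart for graphs. Write~$N(t)$ for the set of vertices outside a tube~$t$ which have a neighbor in~$t$. The \emph{compatibility degree} of two tubes is
\[
\cd{t}{u} :=
\begin{cases}
-1 & \text{if } t = u, \\
0 & \text{if } t \subsetneq u, \\
|N(t) \cap u| & \text{if } t \not\subseteq u.
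\end{cases}
\]
Fix a maximal tubing~$\To$, whose tubes are called \emph{initial}. The \emph{compatibility vector} and the \emph{dual compatibility vector} of a proper tube~$t$ are the vectors of~$\R^{\To}$ given by
\[
\bd(t) := \big[ \cd{s}{t} \big]_{s \in \To}
\qquad\text{and}\qquad
\bd^*(t) := \big[ \cd{t}{s} \big]_{s \in \To}.
\]

\begin{theorem}[{\cite[Theorem~1]{MP}}]
\label{thm:main}
Let~$G$ be any graph and~$\To$ any maximal tubing on~$G$. As~$T$ ranges over the tubings on~$G$, the cones~$\sum_{t \in T} \R_{\ge 0} \, \bd(t)$ form a complete simplicial fan realizing~$\cN(G)$. So do the cones~$\sum_{t \in T} \R_{\ge 0} \, \bd^*(t)$.
\end{theorem}

The only proof we know of is the original one~\cite[Sections~6.1--6.4]{MP}. It uses that~$\cN(G)$ is a sphere and verifies a sign condition on the linear dependence attached to each flip. This takes an induction over links, two auxiliary properties of spans and supports, and seven cases for the position of the flip relative to~$\To$. The dual statement is then deduced by comparing determinants.

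\para{Explicit expansions}
We prove Theorem~\ref{thm:main} by computing, for an arbitrary vector, the cone that contains it and its coordinates in that cone. Both computations take place on the rooted tree defined by~$\To$.
\begin{itemize}
\item In the primal case, we encode a weighted tubing by a real function on the vertices. Its total degree with an initial tube~$s$ only depends on the minimum of this function on~$s$ and on its values on~$N(s)$. As~$N(s)$ lies above~$s$ in the tree, the function can be recovered from the root to the leaves.
\item In the dual case, a linear change of coordinates removes all cancellations between compatible non-initial tubes. The signs of a vector then reveal one of its tubes, which we subtract.
\end{itemize}
No outside result is needed. The resulting formulas also settle the polytopality conjecture of~\cite[Section~5.3]{MP}, established there for paths, cycles, and graphs with at most four vertices.

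\begin{theorem}
\label{thm:polytopal}
Both fans of Theorem~\ref{thm:main} are normal fans of polytopes, for every~$G$ and~$\To$.
\end{theorem}

The plan of proving unique expansion, and the way we split off negative coordinates in the dual case, are borrowed from~\cite{FZ}. The encoding by functions is the usual description of the nested fan. The subtraction step imitates the classical decomposition of a flow into paths and cycles. To our knowledge, Proposition~\ref{prop:degree} and the two inversion procedures are new.

\para{Overview}
Section~\ref{sec:preliminaries} sets up three classical lemmas. Section~\ref{sec:expansions} states the two expansion theorems and runs them on an example. Section~\ref{sec:further} gives the criterion behind Theorem~\ref{thm:polytopal}. Proofs are collected in Section~\ref{sec:proofs}. Sections~\ref{subsec:proofClassical} to~\ref{subsec:proofDual} contain the whole proof of Theorem~\ref{thm:main}, classical lemmas included, and do not depend on the material on polytopality.


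\section{Preliminaries}
\label{sec:preliminaries}

Tubes in different connected components of~$G$ are compatible and have degree~$0$. Both collections of cones of Theorem~\ref{thm:main} are thus products over the components. From now on, \emph{$G$ is connected}, with vertex set~$V$. We write~$y^+ := \max(y,0)$, coordinatewise if~$y$ is a vector.

\subsection{Fans and expansions}

A \emph{weighted tubing} is a family~$x = (x_t)$ of non-negative reals, indexed by the proper tubes, whose support is a tubing. The \emph{tubes of~$x$} are those of its support. Given vectors~$\mathbf{v}(t)$ indexed by the proper tubes, an \emph{expansion} of a vector~$a$ is a weighted tubing~$x$ such that~$a = \sum_t x_t \, \mathbf{v}(t)$.

\begin{lemma}
\label{lem:fan}
If every vector has exactly one expansion, then the cones~$\sum_{t \in T} \R_{\ge 0} \, \mathbf{v}(t)$ of the tubings~$T$ form a complete simplicial fan realizing~$\cN(G)$.
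\end{lemma}

\subsection{Tubings and spines}

We use three immediate consequences of the definitions.
\begin{enumerate}[(T1)]
\item If~$t$, $u$ and~$t \cup u$ are tubes and~$u \not\subseteq t$, then~$u$ meets~$N(t)$.
\item If~$t$ and~$u$ are compatible and~$u$ meets~$N(t)$, then~$t \subsetneq u$.
\item A tube covered by pairwise compatible tubes lies in one of them, since the maximal ones are pairwise disjoint and non-adjacent.
\end{enumerate}
By (T1) and~(T2), the degree of two distinct tubes vanishes exactly when they are compatible.

The initial tubing is encoded by a rooted tree on~$V$, its \emph{spine} (or $B$-tree~\cite{Pos}). We denote its root by~$r$, we write~$w \le v$ if~$w = v$ or~$w$ is a descendant of~$v$, and we set~$s_v := \{w \in V \mid w \le v\}$.

\begin{lemma}
\label{lem:spine}
There is a rooted tree on~$V$ such that~$\To = \{s_v \mid v \ne r\}$ and:
\begin{enumerate}[(i)]
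\item all vertices of~$N(s_v)$ are strict ancestors of~$v$;
\item if~$c$ is a child of~$v$, then~$v \in N(s_c) \subseteq N(s_v) \cup \{v\}$;
\item every tube~$t$ has a greatest vertex for~$\le$, denoted by~$\rho(t)$.
\end{enumerate}
\end{lemma}

For~$a \in \R^{\To}$ and~$v \ne r$, we abbreviate the coordinate~$a_{s_v}$ to~$a_v$.

\begin{example}
\label{exm:running}
Our running example is the cycle with edges~$12$, $23$, $34$, $41$. The initial tubes are~$s_1 = \{1\}$, $s_2 = \{1,2,3\}$ and~$s_3 = \{3\}$. The root~$4$ has a single child~$2$, whose children are~$1$ and~$3$. We have~$N(s_1) = N(s_3) = \{2,4\}$ and~$N(s_2) = \{4\}$.
\end{example}

\subsection{Nested fans and height functions}

The \emph{height function} of a weighted tubing~$x$ is the function~$f(v) := \sum_{t \ni v} x_t$ on~$V$. For a tube~$s$, we let~$m(s)$ be the minimum of~$f$ on~$s$. The next lemma expresses that the nested fan is a complete fan~\cite{CD, Pos, FS, Zel}.

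\begin{lemma}
\label{lem:height}
The map~$x \mapsto f$ is a bijection from weighted tubings to real functions on~$V$ with minimum~$0$. Moreover,
\begin{align}
m(s) & = \sum_{t \supseteq s} x_t && \text{for any tube } s, \label{eq:min} \\
x_s & = m(s) - \max_{w \in N(s)} m(s \cup \{w\}) = \Big( m(s) - \max_{w \in N(s)} f(w) \Big)^+ && \text{for any proper tube } s. \label{eq:weight}
\end{align}
\end{lemma}


\section{Compatibility degrees, vectors, and expansions}
\label{sec:expansions}

By Lemma~\ref{lem:fan}, Theorem~\ref{thm:main} follows from Theorems~\ref{thm:primal} and~\ref{thm:dual} below.

\subsection{Compatibility degree}

The total degree of a tube with a weighted tubing has a closed form in terms of heights.

\begin{proposition}
\label{prop:degree}
For any proper tube~$s$ and any weighted tubing~$x$ with height function~$f$,
\[
\sum_t x_t \, \cd{s}{t} = \max_{\varnothing \ne W \subseteq N(s)} \; \sum_{w \in W} \big( f(w) - m(s) \big).
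\]
\end{proposition}

\subsection{Compatibility fan}

Solving this formula for~$m(s)$ leads to the following recursion.

\begin{theorem}
\label{thm:primal}
Every~$a \in \R^{\To}$ has exactly one expansion in the vectors~$\bd(t)$. Its height function~$f$ and the minima~$\mu_v = m(s_v)$ are obtained, from the root to the leaves, by~$\mu_r = 0$ and
\begin{align}
\mu_v & = \max_{\varnothing \ne W \subseteq N(s_v)} \; \frac{1}{|W|} \Big( \sum_{w \in W} f(w) - a_v \Big) \qquad \text{for } v \ne r, \label{eq:mu} \\
f(v) & = \mu_v + \max_{c \text{ child of } v} \Big( a_c - \sum_{w \in N(s_c) \ssm \{v\}} \big( f(w) - \mu_v \big)^+ \Big)^+, \label{eq:f}
\end{align}
where the last maximum is~$0$ if~$v$ is a leaf.
\end{theorem}

\begin{example}
Take~$(a_1,a_2,a_3) = (3,1,1)$ in Example~\ref{exm:running}. We find successively~$\mu_4 = 0$, $f(4) = 1$, $\mu_2 = 0$, $f(2) = 2$, $f(1) = \mu_1 = 0$ and~$f(3) = \mu_3 = 1$. This is the height function of the tubing~$\{\{2\}, \{2,3,4\}\}$ with unit weights. Indeed, $\bd(\{2\}) + \bd(\{2,3,4\}) = (1,0,1) + (2,1,0) = a$.
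\end{example}

\subsection{Dual compatibility fan}

For~$b \in \R^V$ and~$U \subseteq V$, write~$b(U) := \sum_{v \in U} b_v$. The \emph{charge} of~$a \in \R^{\To}$ is the unique~$b \in \R^V$ such that~$b(V) = 0$ and~$b(s) = a_s$ for all~$s \in \To$. Explicitly, $b_v = a_v - \sum_c a_c$, where~$c$ runs over the children of~$v$ and~$a_r := 0$. This is an invertible linear change of coordinates. For a non-initial proper tube~$t$, set
\[
\partial t := N(t) \cap s_{\rho(t)}
\qquad\text{and}\qquad
b^t := \sum_{w \in \partial t} \big( \mathbf{e}_w - \mathbf{e}_{\rho(t)} \big),
\]
where~$(\mathbf{e}_v)$ is the standard basis of~$\R^V$. Since~$t \subsetneq s_{\rho(t)}$, the set~$\partial t$ is non-empty by~(T1).

\begin{lemma}
\label{lem:charge}
\begin{enumerate}[(i)]
\item The charge of~$\bd^*(t)$ is~$b^t$, for any non-initial proper tube~$t$.
\item If~$x$ is a weighted tubing without initial tubes, no cancellation occurs in~$b = \sum_t x_t \, b^t$. Thus~$b$ is negative exactly at the vertices~$\rho(t)$, and positive exactly on the sets~$\partial t$, where~$t$ runs over the tubes of~$x$.
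\end{enumerate}
\end{lemma}

\begin{theorem}
\label{thm:dual}
Every~$a \in \R^{\To}$ has exactly one expansion in the vectors~$\bd^*(t)$.
\end{theorem}

The proof is the following algorithm. Give weight~$(-a_s)^+$ to each initial tube~$s$, and let~$b$ be the charge of~$a^+$. As long as~$b \ne 0$, pick a lowest vertex~$v$ with~$b_v < 0$, let~$t$ be the connected component of~$v$ in~$\{w \le v \mid b_w \le 0\}$, and subtract a multiple of~$b^t$ from~$b$ until a new coordinate vanishes.

\begin{example}
In Example~\ref{exm:running}, the vector~$a = (3,1,1)$ has charge~$(3,-3,1,-1)$. The algorithm selects the tubes~$\{2\}$, $\{2,3\}$ and~$\{2,3,4\}$ with unit weights, leaving the charges~$(2,-1,0,-1)$, $(1,0,0,-1)$ and~$0$. The dual vectors of these tubes are~$(1,0,1)$, $(1,0,0)$ and~$(1,1,0)$, with sum~$a$.
\end{example}


\section{Further topic: polytopality}
\label{sec:further}

Let~$\cF$ be either fan of Theorem~\ref{thm:main}. We regard the weight~$x_t$ of a tube~$t$ in the expansion of~$a$ as a function of~$a$. A function is \emph{$\cF$-linear} if it is linear on each cone of~$\cF$, that is, if it is a linear combination of the functions~$x_t$. The following criterion is a form of the standard perturbation argument for refining regular subdivisions, see~\cite[Chapter~2]{DRS}.

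\begin{proposition}
\label{prop:criterion}
Let~$h_1, \dots, h_k$ be $\cF$-linear functions whose span contains all the~$x_t$. Assume that each~$h_i$ is the maximum of finitely many linear combinations of~$h_1, \dots, h_{i-1}$ and of the coordinates of~$a$. Then~$\cF$ is the normal fan of a polytope.
\end{proposition}

We will obtain Theorem~\ref{thm:polytopal} by listing the intermediate results of our two procedures.


\section{Proofs}
\label{sec:proofs}

\subsection{Classical facts (Lemmas~\ref{lem:fan}, \ref{lem:spine} and~\ref{lem:height})}
\label{subsec:proofClassical}

\begin{proof}[Proof of Lemma~\ref{lem:fan}]
The positive and negative parts of a non-trivial linear relation among the vectors of a tubing would be two expansions of the same vector. So the cone of a tubing is simplicial, and its faces are the cones of its subsets. A vector lies in the cone of~$T$ if and only if its expansion is supported in~$T$. Hence the cones cover the space, distinct tubings have distinct cones, and the cones of~$T$ and~$T'$ intersect in the cone of~$T \cap T'$.
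\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:spine}]
Let~$s \in \To \cup \{V\}$. By~(T3), some~$v \in s$ lies in no initial tube strictly contained in~$s$. The connected components of~$s \ssm \{v\}$ are compatible with all initial tubes, so they are initial by maximality of~$\To$. In particular~$v$ is unique, and we set~$s_v := s$. Every vertex is obtained in this way, from the smallest member of~$\To \cup \{V\}$ containing it. Inclusion of the sets~$s_v$ thus defines a rooted tree on~$V$, in which the sets~$s_c$ for the children~$c$ of~$v$ are the components of~$s_v \ssm \{v\}$. This gives~(ii). If~$w \in N(s_v)$, then~$s_v \subsetneq s_w$ by~(T2), which is~(i). Finally, if~$s_v$ is minimal among those containing a tube~$t$, then~$v \in t$, as otherwise~$t$ would lie in a component of~$s_v \ssm \{v\}$. This is~(iii).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:height}]
We have~$f \ge \sum_{t \supseteq s} x_t$ on~$s$. By~(T3), some vertex of~$s$ avoids all the tubes of~$x$ that do not contain~$s$, and equality holds there. This proves~\eqref{eq:min}, and~$\min f = m(V) = 0$. The tubes of~$x$ that strictly contain a proper tube~$s$ form a chain, whose smallest member, if any, meets~$N(s)$ by~(T1). By~\eqref{eq:min}, their total weight is therefore~$\max_{w \in N(s)} m(s \cup \{w\})$. As~$m(s \cup \{w\}) = \min(m(s), f(w))$, we get~\eqref{eq:weight}, so that~$f$ determines~$x$.

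Conversely, let~$f$ take the values~$0 = y_0 < \dots < y_k$. The components of the nested sets~$\{f \ge y_i\}$, for~$i \ge 1$, are pairwise compatible proper tubes. Adding the weight~$y_i - y_{i-1}$ to each component of~$\{f \ge y_i\}$ produces a weighted tubing with height function~$f$.
\end{proof}

\subsection{Compatibility fan (Proposition~\ref{prop:degree} and Theorem~\ref{thm:primal})}
\label{subsec:proofPrimal}

\begin{proof}[Proof of Proposition~\ref{prop:degree}]
For~$w \in N(s)$, the tubes that contain~$w$ but not~$s$ have total weight
\begin{equation}
\label{eq:neighbor}
f(w) - m(s \cup \{w\}) = \big( f(w) - m(s) \big)^+
\end{equation}
by~\eqref{eq:min}. Summing over~$w$ and subtracting~$x_s$, given by~\eqref{eq:weight}, we get
\[
\sum_t x_t \, \cd{s}{t} = \sum_{w \in N(s)} \big( f(w) - m(s) \big)^+ - \Big( m(s) - \max_{w \in N(s)} f(w) \Big)^+.
\]
If~$W = \{w \in N(s) \mid f(w) \ge m(s)\}$ is non-empty, the second term vanishes and~$W$ attains the maximum in the statement. Otherwise the first term vanishes, and the maximum is attained by a single highest vertex of~$N(s)$.
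\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:primal}]
Consider any function~$f : V \to \R$. Define~$\mu_r := 0$, and~$\mu_v$ by~\eqref{eq:mu} for~$v \ne r$. By Lemma~\ref{lem:spine}\,(i) and~(ii), the right-hand side of~\eqref{eq:f} only involves the values of~$f$ at strict ancestors of~$v$. So exactly one function satisfies~\eqref{eq:f} for all~$v$. By Lemma~\ref{lem:height}, it suffices to show that these equations characterize the height functions of the expansions of~$a$.

For~$v \ne r$ and~$y \in \R$, set
\[
\Phi_v(y) := \max_{\varnothing \ne W \subseteq N(s_v)} \; \sum_{w \in W} \big( f(w) - y \big) - a_v.
\]
Comparing with~\eqref{eq:mu} for each~$W$, we see that
\begin{equation}
\label{eq:sign}
\Phi_v(y) \text{ has the same sign ($+$, $0$ or~$-$) as } \mu_v - y.
\end{equation}
By Lemma~\ref{lem:height} and Proposition~\ref{prop:degree}, $f$ is the height function of an expansion of~$a$ if and only if~$\min f = 0$ and~$\Phi_v(\min_{s_v} f) = 0$ for all~$v \ne r$. By~\eqref{eq:sign}, this means that~$\min_{s_v} f = \mu_v$ for all~$v \in V$. By induction from the leaves, this is equivalent to
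\[
\mu_v = \min \big( \{ f(v) \} \cup \{ \mu_c \mid c \text{ child of } v \} \big) \qquad \text{for all } v \in V,
\]
and hence, by~\eqref{eq:sign} again, to
\begin{equation}
\label{eq:local}
0 = \min \big( \{ f(v) - \mu_v \} \cup \{ \Phi_c(\mu_v) \mid c \text{ child of } v \} \big) \qquad \text{for all } v \in V.
\end{equation}
Each of~\eqref{eq:f} and~\eqref{eq:local} forces~$f(v) \ge \mu_v$. Under this inequality, since~$v \in N(s_c)$, we have
\[
\Phi_c(\mu_v) = f(v) - \mu_v + \sum_{w \in N(s_c) \ssm \{v\}} \big( f(w) - \mu_v \big)^+ - a_c.
\]
Substituting this into~\eqref{eq:local} and solving for~$f(v)$ gives precisely~\eqref{eq:f}.
\end{proof}

\subsection{Dual compatibility fan (Lemma~\ref{lem:charge} and Theorem~\ref{thm:dual})}
\label{subsec:proofDual}

\begin{proof}[Proof of Lemma~\ref{lem:charge}]
(i) Clearly~$b^t(V) = 0$. Let~$s \in \To$. If~$\rho(t) \in s$, then~$t \subsetneq s_{\rho(t)} \subseteq s$, so that~$b^t(s) = 0 = \cd{t}{s}$. Otherwise, $b^t(s) = |\partial t \cap s|$ and~$\cd{t}{s} = |N(t) \cap s|$. These numbers agree: if~$s$ meets~$N(t)$, then~$s \cup s_{\rho(t)}$ is a tube, so~$s$ and~$s_{\rho(t)}$ are nested, and~$s \subseteq s_{\rho(t)}$ since~$\rho(t) \notin s$.

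(ii) A cancellation requires two tubes~$t, u$ of~$x$ with~$\rho(t) \in \partial u$. Then~$\rho(t) < \rho(u)$ by definition of~$\partial u$, whereas~$u \subsetneq t$ by~(T2). This is impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dual}]
We first dispose of the initial tubes, for which~$\bd^*(s) = -\mathbf{e}_s$. Let~$x$ be an expansion of~$a$ and let~$s \in \To$. If~$x_s > 0$, all tubes of~$x$ are compatible with~$s$, so~$a_s = -x_s$. If~$x_s = 0$, then~$a_s \ge 0$. Thus~$x_s = (-a_s)^+$, and deleting the initial tubes from~$x$ leaves an expansion of~$a^+$. Conversely, an expansion of~$a^+$ has no initial tube. So its tubes have degree~$0$, and are compatible, with all~$s \in \To$ such that~$a_s < 0$. Adding these tubes~$s$ with weights~$-a_s$ yields an expansion of~$a$. We may therefore assume that~$a \ge 0$, and only consider non-initial tubes.

Call~$b \in \R^V$ \emph{admissible} if~$b(V) = 0$ and~$b(s) \ge 0$ for all~$s \in \To$. By Lemma~\ref{lem:charge}\,(i), the vectors~$b^t$ are admissible, and we must show that each admissible~$b$ has exactly one expansion in the~$b^t$. For~$b = 0$, the only expansion is the empty one, by Lemma~\ref{lem:charge}\,(ii).

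\para{Leading tube}
Let~$b \ne 0$ be admissible, let~$P := \{w \mid b_w > 0\}$, and let~$v$ be minimal for~$\le$ among the vertices with~$b_v < 0$. The \emph{leading tube} of~$b$ at~$v$ is the connected component~$t$ of~$v$ in~$s_v \ssm P$. Since~$b(s_v) \ge 0$, the set~$s_v$ meets~$P$, so~$t \ne s_v$. Hence~$t$ is proper and non-initial, with~$\rho(t) = v$ and~$\partial t \subseteq P$.

We claim that \emph{$t$ is a tube of every expansion~$x$ of~$b$}. By Lemma~\ref{lem:charge}\,(ii), some tube~$u$ of~$x$ has~$\rho(u) = v$. Choose it minimal for inclusion. If~$u$ met~$P$, it would meet~$\partial u'$ for some tube~$u'$ of~$x$, and~$u' \subsetneq u$ by~(T2). Then~$\rho(u') \le v$ and~$b_{\rho(u')} < 0$, so~$\rho(u') = v$, against the choice of~$u$. Thus~$v \in u \subseteq s_v \ssm P$. As~$u$ is connected and~$N(u) \cap s_v = \partial u \subseteq P$, we obtain~$u = t$.

\para{Uniqueness}
Let~$x$ and~$x'$ be expansions of the same vector. Subtracting~$\min(x,x')$ from both leaves two expansions of one admissible vector which have no tube in common. By the claim this vector is~$0$. So both expansions are empty, and~$x = x'$.

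\para{Existence}
We use induction on the size of the support of~$b$. Let~$b \ne 0$, keep~$P$, $v$ and~$t$ as above, and set
\[
b' := b - \lambda \, b^t,
\qquad\text{where}\qquad
\lambda := \min \Big( \frac{-b_v}{|\partial t|}, \; \min_{w \in \partial t} b_w \Big) > 0.
\]
The support of~$b'$ is strictly contained in that of~$b$, and on it~$b'$ has the same signs as~$b$. Moreover, $b'$ is admissible. Indeed, on an initial tube~$s \subsetneq s_v$, all coordinates of~$b$, and thus of~$b'$, are non-negative by minimality of~$v$. Any other~$s \in \To \cup \{V\}$ contains or avoids~$s_v$, so that~$b^t(s) = 0$.

By induction, $b'$ has an expansion. Let~$u$ be one of its tubes. Lemma~\ref{lem:charge}\,(ii) gives~$b_{\rho(u)} < 0$ and~$\partial u \subseteq P$. Suppose that~$t$ and~$u$ are incompatible. Then~$t \cup u$ is a tube, so~$v$ and~$\rho(u)$ are comparable by Lemma~\ref{lem:spine}\,(iii), and~$v \le \rho(u)$ by minimality of~$v$. Thus~$t \subseteq s_{\rho(u)}$. Since~$t$ meets~$N(u)$ by~(T1), it meets~$\partial u \subseteq P$, contrary to its definition. So~$t$ is compatible with all tubes of the expansion of~$b'$, and adding~$\lambda$ to the weight of~$t$ gives an expansion of~$b$.
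\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\subsection{Polytopality (Proposition~\ref{prop:criterion} and Theorem~\ref{thm:polytopal})}

\begin{proof}[Proof of Proposition~\ref{prop:criterion}]
Let~$C$ and~$C'$ be adjacent maximal cones of~$\cF$, let~$t$ be the tube of~$C'$ which is not a tube of~$C$, and let~$z$ be its vector. For an $\cF$-linear function~$h$, let~$h_C$ be the linear form that agrees with~$h$ on~$C$, and set~$\delta(h) := h(z) - h_C(z)$. Note that~$\delta$ is linear, and that~$h = h_C$ on~$C \cup C'$ when~$\delta(h) = 0$. By~\cite[Lemma~2.1]{CFZ}, a complete simplicial fan~$\cF$ is the normal fan of a polytope as soon as some $\cF$-linear function~$h$ satisfies~$\delta(h) > 0$ for all pairs~$(C,C')$.

Fix such a pair. Since~$\delta(x_t) = 1$, there is a first index~$i$ with~$\delta(h_i) \ne 0$. On~$C \cup C'$, the functions~$h_1, \dots, h_{i-1}$ agree with linear forms, so~$h_i$ is there a maximum of finitely many linear forms. One of these is~$(h_i)_C$, because~$C$ is full-dimensional. Hence~$\delta(h_i) > 0$. As there are finitely many pairs, $h := \sum_j \varepsilon^j h_j$ is suitable for all small~$\varepsilon > 0$.
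\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:polytopal}]
Products of polytopal fans are polytopal, so we still assume that~$G$ is connected. For each fan, we give a list of functions to which Proposition~\ref{prop:criterion} applies.

\para{Primal fan}
For each vertex~$v$, from the root to the leaves, list~$\mu_v$, then~$(f(w) - \mu_v)^+$ for all~$w \in N(s_v)$, then~$f(v)$. Next list~$-m(t) = \max_{v \in t} (-f(v))$ for all tubes~$t$, and finally~$-x_t$ for all proper tubes~$t$. As~$\mu_v = m(s_v)$, these functions are $\cF$-linear by~\eqref{eq:min} and~\eqref{eq:neighbor}. Each is a maximum of the required form, by~\eqref{eq:mu}, by~\eqref{eq:f} with Lemma~\ref{lem:spine}\,(ii), and by the first equality of~\eqref{eq:weight}.

\para{Dual fan}
First list~$x_s = (-a_s)^+$ for all~$s \in \To$. The charge~$b$ of~$a^+$ depends linearly on these functions and on~$a$. Choose a total order~$\prec$ on the non-initial proper tubes~$t$ that refines the lexicographic order on the pairs~$(|s_{\rho(t)}|, |t|)$. For each~$t$ in turn, let~$v := \rho(t)$ and
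\[
g := b - \sum_{u \prec t} x_u \, b^u = \sum_{u \succeq t} x_u \, b^u.
\]
List~$(-g_v)^+$ and~$g_w^+$ for all~$w \in \partial t$, then~$-x_t$. These functions are $\cF$-linear, since Lemma~\ref{lem:charge}\,(ii) gives
\[
(-g_v)^+ = \sum_{u \succeq t, \; \rho(u) = v} |\partial u| \, x_u
\qquad\text{and}\qquad
g_w^+ = \sum_{u \succeq t, \; w \in \partial u} x_u.
\]
It only remains to check that~$-x_t$ is a maximum of the required form. We show that
\[
x_t = \min \Big( \frac{(-g_v)^+}{|\partial t|}, \; \min_{w \in \partial t} g_w^+ \Big).
\]
Each term on the right is~$x_t$ plus a non-negative contribution of the tubes~$u \succ t$. If all these contributions were positive, the admissible vector~$g' := \sum_{u \succ t} x_u \, b^u$ would be negative at~$v$ and positive on~$\partial t$. By the choice of~$\prec$, it is non-negative strictly below~$v$. Its leading tube at~$v$ would then be contained in~$t$ and have greatest vertex~$v$, so it would not come after~$t$. This contradicts the claim of Section~\ref{subsec:proofDual}, by which the leading tube occurs in the expansion of~$g'$.
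\end{proof}


\end{document}
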